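# Weakly coupled MDPs against an adversary: fluid policies with a square-root gap for arbitrary heterogeneous arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Markov decision processes (arms), possibly all different, that share per-stage budgets. They are played in turn by a controller and by an adversary, who may have budgets of its own. The model contains robust restless bandits with rectangular or budgeted uncertainty. We show that the Lagrangian relaxation, which is asymptotically exact without an adversary, can be wrong by a constant per arm. We prove that the value is instead within $C\sqrt N$ of the value of a deterministic fluid game, and that re-solving this game gives both players $O(\sqrt N)$-optimal policies. The exponent in the comparison of values is optimal, and $C$ can be chosen independently of the number of states. For a fixed horizon we obtain an approximation scheme that is polynomial in the numbers of arms and states. When the horizon is part of the input, approximation is NP-hard. Finally, we treat the long-run average cost under a mixing condition, with no global attractor assumption.

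## 1. Introduction

This paper is about sharing resources among many Markovian projects whose dynamics cannot be trusted. A controller manages $N$ arms. In every period it selects an action for each arm, subject to budgets proportional to $N$. An adversary then selects how each arm moves, either freely within an uncertainty set or subject to budgets of its own. The controller minimizes the expected total cost and the adversary maximizes it.

Without the adversary, this is the weakly coupled MDP, whose best known instance is the restless bandit. That problem has a deterministic relaxation with error $O(\sqrt N)$, from which near-optimal policies can be computed in polynomial time. We ask whether these facts survive in the presence of an adversary. To our knowledge, the question was open for heterogeneous arms, even with two actions, one budget and rectangular uncertainty.

### Literature review

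Whittle [22] introduced restless bandits and their Lagrangian relaxation, and Weber and Weiss [21] proved the asymptotic optimality of his index policy under a global attractor condition. The relaxation was extended to weakly coupled MDPs in [1, 14].

In finite horizon, Brown and Smith [5] obtain an $O(\sqrt N)$ total gap for heterogeneous arms, and Brown and Zhang [6] allow a shared exogenous signal. For identical arms, Gast, Gaujal and Yan [10] obtain exponentially small gaps on non-degenerate instances. They also analyse a policy that re-solves the relaxation and rounds it at random. For the average criterion, the total gap is $O(\sqrt N)$ for heterogeneous arms [23], and $O(1)$ for non-degenerate, locally stable identical arms [15]. All these works have a single decision maker and start from a linear program.

Robust MDPs were developed by Iyengar [16] and by Nilim and El Ghaoui [19], and budgets of uncertainty by Bertsimas and Sim [4]. Applied to $N$ arms, robust dynamic programming has exponentially many states. Killian et al. [17] introduce robust restless bandits with a static, minimax regret criterion, which they approach by Lagrangian relaxation and deep reinforcement learning.

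The closest asymptotic result that we know is due to Guan, Afshari and Tsiotras [12]. They approximate a zero-sum game between two teams of identical agents by a mean-field game. Such arguments rely on the concentration of an empirical state distribution. With several classes of agents, the error grows with the number of classes [18], and it becomes trivial when all arms differ. One can group similar arms into classes, but the rate of convergence then deteriorates with the number of states.

We use a different principle, taken from nonlinear large deviations [2, 7, 8]: a function of independent variables behaves in a mean-field way when its gradients form a set of small Gaussian width. The main step of this paper is to prove that value functions of budgeted games have this property. The estimate proceeds layer by layer, as in learning theory [3]. Our algorithm uses Maurey's sampling argument [20] and follows the pattern of the weak regularity method of Frieze and Kannan [9].

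### Summary of contributions

i) For arbitrary heterogeneous arms, we prove that the value of the game and the value of the fluid game differ by $O(\sqrt N)$ (Theorem 4). Each player has an $O(\sqrt N)$-optimal fluid policy. No convexity, indexability or non-degeneracy is assumed.

ii) We determine what can be computed.

   a) The Lagrangian relaxation can have a gap of order $N$ (Proposition 5).

   b) For a fixed horizon and fixed numbers of actions and resources, the game can be solved to accuracy $\varepsilon$ per arm in time polynomial in the numbers of arms and states (Theorem 6).

   c) For a general horizon this is NP-hard, even with identical arms and rectangular uncertainty (Theorem 7).

iii) For the long-run average cost, we obtain asymptotically optimal policies with a polynomial rate under a Doeblin condition (Theorem 9).

### Outline

Section 2 defines the game and the fluid policies. Section 3 proves the square-root rate. Section 4 deals with computation, and Section 5 with the infinite horizon. Section 6 lists some remaining questions.

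## 2. Model description

We first describe the game with $N$ arms, then our notation, the fluid game and the policies derived from it.

### 2.1. Finite horizon game

Each arm has state space $\mathcal S$, of size $d\ge2$, and action space $\mathcal A=\{0,\dots,q-1\}$, with $q\ge2$. Smaller spaces are padded with copies.

Every stage $t\in\{0,\dots,T-1\}$ belongs to one player. At the controller's stages we set $\eta_t=1$ and $\operatorname{opt}_t=\min$. At the adversary's stages we set $\eta_t=-1$ and $\operatorname{opt}_t=\max$.

Suppose that arm $n$ is in state $s$ at stage $t$ and receives action $a$. It generates a cost $c_{t,n}(s,a)\in[0,1]$, consumes resources $u_{t,n}(s,a)\in[0,1]^K$, and moves according to $P_{t,n}(\cdot\mid s,a)$. Arms move independently given the actions. Action $0$ consumes nothing: $u_{t,n}(s,0)=0$.

The owner of stage $t$ observes the state $\mathbf s=(s_1,\dots,s_N)$ and chooses a *feasible* action vector $\mathbf a$, meaning that
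$$\sum_{n}u_{t,n}(s_n,a_n)\le\alpha N\mathbf 1 .$$
Here $\alpha\in(0,1]$; unequal budgets reduce to this case by rescaling $u$. Policies may be randomized and history dependent. The value of the game is given by $V_T=0$ and
$$V_t(\mathbf s)=\operatorname*{opt}_{\mathbf a\text{ feasible}}\Big\{\sum_n c_{t,n}(s_n,a_n)+\mathbb E\big[V_{t+1}(\mathbf S')\mid\mathbf s,\mathbf a\big]\Big\},$$
where $\operatorname{opt}=\operatorname{opt}_t$ and $\mathbf S'$ is the next state.

One period of a robust weakly coupled MDP consists of two stages. The controller first moves each arm from $s$ to an intermediate state $(s,a)$. The adversary then selects one of the candidate transition laws of that arm.

- If $u=0$ at the adversary's stages, the uncertainty is *rectangular*. This covers polytopic uncertainty sets, such as intervals and $\ell_1$ balls. Indeed, the expectation is multilinear in the transition laws of the arms, so the adversary can restrict itself to vertices.
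- If every non-nominal choice consumes one unit, the uncertainty is *budgeted*: at most $\alpha N$ arms are perturbed per period.

### 2.2. Notation

Let $\Omega$ be $\mathcal S$ or $\mathcal S\times\mathcal A$, and let $\mathcal P(\Omega)$ be its set of probability vectors. A *table* is a family $f=(f_n)_{n\le N}$ of real functions on $\Omega$. For $\mu\in\mathcal P(\Omega)^N$ we put
$$\langle f,\mu\rangle=\sum_n\sum_{z\in\Omega}f_n(z)\mu_n(z).$$
For $\mathbf z\in\Omega^N$, we write $\delta_{\mathbf z}\in\mathcal P(\Omega)^N$ for the family of point masses at $z_1,\dots,z_N$.

The kernels act arm by arm. If $h$ is a table on $\mathcal S$, then $P_th$ is the table of its conditional expectations, indexed by $\mathcal S\times\mathcal A$. If $x\in\mathcal P(\mathcal S\times\mathcal A)^N$, then $xP_t\in\mathcal P(\mathcal S)^N$ is the family of next-state laws. Finally, $\operatorname{osc}f_n=\max f_n-\min f_n$, and $\xi$ always denotes a family of independent standard Gaussian variables.

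### 2.3. The fluid game

A fluid state is an element $m\in\mathcal P(\mathcal S)^N$. The fluid actions available in $m$ form the nonempty polytope
$$X_t(m)=\Big\{x\in\mathcal P(\mathcal S\times\mathcal A)^N:\ \sum_ax_n(s,a)=m_n(s)\ \ \forall n,s,\quad \sum_{n,s,a}x_n(s,a)u_{t,n}(s,a)\le\alpha N\mathbf 1\Big\}.$$
The fluid values are defined by $\Phi_T=0$ and
$$\Psi_t(x)=\langle c_t,x\rangle+\Phi_{t+1}(xP_t),\qquad \Phi_t(m)=\operatorname*{opt}_{x\in X_t(m)}\Psi_t(x).\tag{1}$$
Lemma 1 shows that these functions are continuous, so the optima are attained. If the controller owns every stage, (1) is the usual linear programming relaxation. In general, $\Phi_t$ is neither convex nor concave.

### 2.4. Fluid policies and randomized rounding

Let $\tau\ge0$ and $\rho=\min\{1,\sqrt{K/N}/\alpha\}$. As in the re-solving policy of [10], a player solves the fluid problem from the observed state and rounds the solution.

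> **Algorithm 1 ($\tau$-accurate fluid policy).** At each stage $t$ that the player owns, in state $\mathbf s$:
> 1. Find $x\in X_t(\delta_{\mathbf s})$ with $|\Psi_t(x)-\Phi_t(\delta_{\mathbf s})|\le\tau$.
> 2. Independently for each arm $n$, take action $0$ with probability $\rho$, and otherwise draw the action from $x_n(s_n,\cdot)$.
> 3. Repeat step 2 until the action vector is feasible, then play it.

## 3. Asymptotic optimality of fluid policies

Section 3.1 describes a set that contains the slopes of the fluid value, and shows that this set is small. Section 3.2 derives the convergence rate. The proofs are in Section 3.3.

### 3.1. Slopes of the fluid value

The usual Lipschitz estimate is of no help here. If $\mathbf S$ has independent coordinates with laws $m_n$, then $\|\delta_{\mathbf S}-m\|_1$ is typically of order $N$. We therefore keep track of the directions in which $\Phi_t$ can vary.

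Fix $\sigma\ge1$, and let $\Lambda=\sigma/\alpha$ and $B=\{\lambda\in\mathbb R_+^K:\|\lambda\|_1\le\Lambda\}$. For a price $\lambda$ and a table $w$ on $\mathcal S\times\mathcal A$, define
$$(M_{t,\lambda}w)_n(s)=\operatorname*{opt}_{a\in\mathcal A}\big\{w_n(s,a)+\eta_t\,\lambda\cdot u_{t,n}(s,a)\big\}.$$
Since $u\ge0$ and action $0$ consumes nothing,
$$\min_aw_n(s,a)\le(M_{t,\lambda}w)_n(s)\le\max_aw_n(s,a).\tag{2}$$
Moreover, for two tables $w$ and $w'$,
$$\min_a(w-w')_n(s,a)\le(M_{t,\lambda}w-M_{t,\lambda}w')_n(s)\le\max_a(w-w')_n(s,a).\tag{3}$$
The *slope sets* are defined by $H_T=\{0\}$ and
$$W_t=\{c_t+P_th:\ h\in\operatorname{conv}H_{t+1}\},\qquad H_t=\{M_{t,\lambda}w:\ w\in W_t,\ \lambda\in B\}.\tag{4}$$
They are compact, and $W_t$ is convex.

We call $\sigma$ *admissible* if $\operatorname{osc}w_n\le\sigma$ for all $t$, all $w\in W_t$ and all $n$. By (2), the same bound then holds in $H_t$. Also by (2), all entries of these tables lie in $[0,T]$, so $\sigma=T$ is admissible. We use this value until Section 5.

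**Lemma 1.** *If $\sigma$ is admissible, then for all $m,m',x,x'$,*
$$\Phi_t(m)-\Phi_t(m')\le\max_{h\in H_t}\langle h,m-m'\rangle,\qquad \Psi_t(x)-\Psi_t(x')\le\max_{w\in W_t}\langle w,x-x'\rangle .$$

For a compact set $F$ of tables on $\Omega$, put
$$\Gamma(F)=\sup_{\mu\in\mathcal P(\Omega)^N}\mathbb E\max_{f\in F}\big|\langle f,\delta_{\mathbf Z}-\mu\rangle\big|,$$
where the $Z_n$ are independent with laws $\mu_n$. Let $\Gamma_t=\max\{\Gamma(W_t),\Gamma(H_{t+1})\}$ and
$$D=\sqrt{\min\{q,2d\}}\ \ge\sqrt2 .$$
We say that the arms are *identical* if their costs, consumptions and kernels do not depend on $n$.

**Lemma 2.** *If $\sigma$ is admissible, then $\Gamma_t\le25\,\Lambda K D^{T-t-1}\sqrt N$. If the arms are identical, then also $\Gamma_t\le\frac\sigma2\sqrt{dqN}$.*

### 3.2. The square-root rate

The next lemma converts these estimates into guarantees for the players.

**Lemma 3.** *Let $\sigma$ be admissible and put*
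$$E=\sum_{t<T}\big(\sigma\sqrt{KN}/\alpha+3\Gamma_t\big).$$
*From the initial state $\mathbf s$, a $\tau$-accurate fluid policy of the controller has expected cost at most $\Phi_0(\delta_{\mathbf s})+E+T\tau$ against every adversary. A $\tau$-accurate fluid policy of the adversary yields expected cost at least $\Phi_0(\delta_{\mathbf s})-E-T\tau$ against every controller.*

**Theorem 4.** *For every game and every initial state $\mathbf s$,*
$$|V_0(\mathbf s)-\Phi_0(\delta_{\mathbf s})|\le E_N:=\frac{200\,KT}{\alpha}\,\min\{q,2d\}^{T/2}\sqrt N .$$
*A $\tau$-accurate fluid policy of either player guarantees $V_0(\mathbf s)$ up to $2E_N+T\tau$. For identical arms, $E_N$ can be replaced by $T^2\big(\sqrt K/\alpha+2\sqrt{dq}\big)\sqrt N$.*

For a fixed number of actions, the constant does not depend on the number of states. For a fixed number of states, it does not depend on the number of vertices of the uncertainty sets.

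**Remark (the exponent is optimal).** This is already visible without an adversary, on degenerate instances such as that of [10]. Suppose that each arm issues a request with probability $1/2$, that at most $N/2$ requests can be served at the next stage, and that an unserved request costs $1$. For even $N$, we have $\Phi_0=0$ and $V_0=\mathbb E(\mathrm{Bin}(N,\frac12)-\frac N2)_+\sim\sqrt{N/(8\pi)}$.

### 3.3. Proof of results in Section 3

#### 3.3.1. Proof of Lemma 1

For $w\in W_t$, let $\ell_w(m)=\operatorname{opt}_{x\in X_t(m)}\langle w,x\rangle$. Linear programming duality gives
$$\eta_t\,\ell_w(m)=\max_{\lambda\ge0}\big\{\eta_t\langle M_{t,\lambda}w,m\rangle-\alpha N\|\lambda\|_1\big\}.\tag{5}$$
Let $x^0\in X_t(m)$ put all the mass on action $0$. The expression in braces is at most $\eta_t\langle w,x^0\rangle-\alpha N\|\lambda\|_1$. At $\lambda=0$, it is at least $\eta_t\langle w,x^0\rangle-N\sigma$. Hence every maximizer lies in $B$.

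We use in (5) a price that is optimal for $m$ if $\eta_t=1$, and one that is optimal for $m'$ if $\eta_t=-1$. In both cases we obtain
$$\ell_w(m)-\ell_w(m')\le\max_{\lambda\in B}\langle M_{t,\lambda}w,m-m'\rangle\le\max_{h\in H_t}\langle h,m-m'\rangle.\tag{6}$$

We now argue by backward induction. The claim is trivial for $\Phi_T$. If it holds for $\Phi_{t+1}$, then
$$\Psi_t(x)-\Psi_t(x')\le\max_{h\in H_{t+1}}\langle c_t+P_th,\,x-x'\rangle ,$$
which gives the claim for $\Psi_t$. In particular, $\Psi_t$ is continuous.

Suppose that $\eta_t=1$, and let $x'$ be optimal in $X_t(m')$. The sets $X_t(m)$ and $W_t$ are convex and compact, so the minimax theorem gives
$$\Phi_t(m)-\Phi_t(m')\le\min_{x\in X_t(m)}\max_{w\in W_t}\langle w,x-x'\rangle=\max_{w\in W_t}\{\ell_w(m)-\langle w,x'\rangle\}.$$
Here $\langle w,x'\rangle\ge\ell_w(m')$.

Suppose that $\eta_t=-1$, and let $x$ be optimal in $X_t(m)$. In the same way,
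$$\Phi_t(m)-\Phi_t(m')\le\min_{x'\in X_t(m')}\max_{w\in W_t}\langle w,x-x'\rangle=\max_{w\in W_t}\{\langle w,x\rangle-\ell_w(m')\}.$$
Here $\langle w,x\rangle\le\ell_w(m)$.

In both cases the difference is at most $\max_w\{\ell_w(m)-\ell_w(m')\}$, and (6) concludes the proof. ∎

#### 3.3.2. Proof of Lemma 2

We use the Sudakov–Fernique inequality [24, Theorem 7.2.11]. It states that two centered Gaussian processes with $\mathbb E(X_i-X_j)^2\le\mathbb E(Y_i-Y_j)^2$ for all $i,j$ satisfy $\mathbb E\sup X\le\mathbb E\sup Y$.

For a compact set $F$ of tables on $\Omega$ and an integer $r\ge1$, define
$$\omega_r(F)=\max_{z\in\Omega^{N\times r}}\ \mathbb E\max_{f\in F}\sum_{n\le N}\sum_{i\le r}\xi_{ni}\,f_n(z_{ni}).$$

*Step 1: reduction to $\omega_1$.* Let $F$ be $W_t$ or $H_{t+1}$, and write $Y_f=\langle f,\delta_{\mathbf Z}-\mu\rangle$. Take an independent copy $\mathbf Z'$ of $\mathbf Z$ and independent uniform signs $\chi_n$. Then
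$$\mathbb E\max_fY_f\le\mathbb E\max_f\sum_n\chi_n\big(f_n(Z_n)-f_n(Z'_n)\big)\le2\,\mathbb E\max_f\sum_n\chi_nf_n(Z_n)\le\sqrt{2\pi}\,\omega_1(F).$$
The last inequality is Jensen's, applied to $\xi_n=\chi_n|\xi_n|$ with $\mathbb E|\xi_n|=\sqrt{2/\pi}$. The same bound holds for $-Y_f$.

For a fixed $f_0\in F$, we have $\max_f|Y_f|\le\max_fY_f-\min_fY_f+|Y_{f_0}|$. The variance of $Y_{f_0}$ is at most $N\sigma^2/4$. Therefore
$$\Gamma(F)\le6\,\omega_1(F)+\sigma\sqrt N/2.\tag{7}$$

*Step 2: transitions do not increase the width.* Fix pairs $(s_{ni},a_{ni})$ and draw $S'_{ni}$ from $P_{t,n}(\cdot\mid s_{ni},a_{ni})$. For $w=c_t+P_th$,
$$w_n(s_{ni},a_{ni})=c_{t,n}(s_{ni},a_{ni})+\mathbb E\,h_n(S'_{ni}).$$
The cost term does not depend on $h$, so it contributes zero in expectation over $\xi$. A linear function has the same maximum over $H_{t+1}$ as over its convex hull. Moving the expectation over $S'$ outside the maximum gives
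$$\omega_r(W_t)\le\omega_r(H_{t+1}).\tag{8}$$

*Step 3: a bound in terms of $q$.* Fix states $s_{ni}$, and compare the following processes, indexed by $(w,\lambda)\in W_t\times B$:
$$\sum_{n,i}\xi_{ni}(M_{t,\lambda}w)_n(s_{ni})\qquad\text{and}\qquad\sum_{n,i,a}\xi_{nia}\big(w_n(s_{ni},a)+\eta_t\lambda\cdot u_{t,n}(s_{ni},a)\big).$$
The minimum and the maximum of $q$ numbers are $1$-Lipschitz for the Euclidean norm. Hence the second process has the larger increments. The expected supremum of its price term is at most
$$\Lambda\sum_{k\le K}\mathbb E\Big|\sum_{n,i,a}\xi_{nia}u_{t,n}(s_{ni},a)_k\Big|\le\Lambda K\sqrt{qrN}.$$
Together with (8), this gives $\omega_r(H_t)\le\omega_{qr}(H_{t+1})+\Lambda K\sqrt{qrN}$. Since $H_T=\{0\}$,
$$\omega_1(H_t)\le\Lambda K\sqrt N\sum_{i=1}^{T-t}q^{i/2}.$$

*Step 4: a bound in terms of $d$.* Let $G_t=\mathbb E\max_{h\in H_t}\sum_{n,s}\xi_{ns}h_n(s)$. By Jensen's inequality, $\omega_1(H_t)\le G_t$.

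Replace $(h,\lambda)$ by $(h',\lambda')$ in $M_{t,\lambda}(c_t+P_th)$. Each entry of arm $n$ changes by at most $\|h_n-h'_n\|_2+\sqrt K\|\lambda-\lambda'\|_2$. The sum of the squared changes is thus at most
$$2d\Big(\sum_n\|h_n-h'_n\|_2^2+NK\|\lambda-\lambda'\|_2^2\Big).$$
We may therefore compare with the process $\sqrt{2d}\,\big(\sum_{n,s}\xi_{ns}h_n(s)+\sqrt{NK}\,\xi'\cdot\lambda\big)$, where $\xi'$ is an independent standard Gaussian vector of $\mathbb R^K$. Since $\mathbb E\max_{\lambda\in B}\xi'\cdot\lambda\le\Lambda\sqrt K$, we get $G_t\le\sqrt{2d}\,(G_{t+1}+\Lambda K\sqrt N)$.

*Step 5: conclusion.* Steps 3 and 4 give
$$\omega_1(H_t)\le\Lambda K\sqrt N\sum_{i=1}^{T-t}D^i\le4\Lambda KD^{T-t}\sqrt N .$$
The first claim follows from (7), (8) and $\sigma\le\Lambda$.

For identical arms, every table in $W_t$ or $H_{t+1}$ has $f_1=\dots=f_N$. Put $y(z)=\sum_n(\mathbf 1_{\{Z_n=z\}}-\mu_n(z))$. As $\sum_zy(z)=0$, we have $|Y_f|\le\frac\sigma2\|y\|_1$. Finally,
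$$\mathbb E\|y\|_1\le\sum_z\Big(\sum_n\mu_n(z)\Big)^{1/2}\le\sqrt{|\Omega|N}.\qquad∎$$

#### 3.3.3. Proof of Lemma 3

We treat the controller; for the adversary, reverse the inequalities. Consider stage $t$, in state $\mathbf s$, and write $\delta_{\mathbf s,\mathbf a}$ for the point masses at the pairs $(s_n,a_n)$.

Given the actions $\mathbf a$, the coordinates of $\mathbf S'$ are independent with laws $\delta_{\mathbf s,\mathbf a}P_t$. By Lemma 1 and the definition of $\Gamma_t$,
$$\Big|\sum_nc_{t,n}(s_n,a_n)+\mathbb E\,\Phi_{t+1}(\delta_{\mathbf S'})-\Psi_t(\delta_{\mathbf s,\mathbf a})\Big|\le\Gamma_t.\tag{9}$$

If the adversary moves, then $\delta_{\mathbf s,\mathbf a}\in X_t(\delta_{\mathbf s})$, so $\Psi_t(\delta_{\mathbf s,\mathbf a})\le\Phi_t(\delta_{\mathbf s})$.

If the controller moves, step 2 of Algorithm 1 samples from $\tilde x=(1-\rho)x+\rho x^0$, where $x^0=\delta_{\mathbf s,\mathbf 0}$. Lemma 1 gives
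$$|\Psi_t(\tilde x)-\Psi_t(x)|\le\rho N\sigma\le\sigma\sqrt{KN}/\alpha .$$
If $\rho=1$, the draw is always feasible. Otherwise, the consumption of each resource has mean at most $(1-\rho)\alpha N$ and variance at most $N/4$. By Chebyshev's inequality, it exceeds $\alpha N$ with probability at most $N/(4\rho^2\alpha^2N^2)=1/(4K)$. A draw is therefore feasible with probability at least $3/4$.

By Lemma 1, a single draw $\mathbf A$ satisfies $\mathbb E|\Psi_t(\delta_{\mathbf s,\mathbf A})-\Psi_t(\tilde x)|\le\Gamma_t$. Conditioning on feasibility multiplies this bound by at most $4/3$. The action that is played thus satisfies
$$\mathbb E\,\Psi_t(\delta_{\mathbf s,\mathbf A})\le\Phi_t(\delta_{\mathbf s})+\tau+\sigma\sqrt{KN}/\alpha+\tfrac43\Gamma_t.$$

Combine this with (9). At every stage, given the history, the expected cost plus the expected increment of $\Phi$ is at most $\tau+\sigma\sqrt{KN}/\alpha+3\Gamma_t$. Summing over $t$ proves the lemma. ∎

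#### 3.3.4. Proof of Theorem 4

Lemma 3, applied to both players with $\tau=0$, gives $|V_0(\mathbf s)-\Phi_0(\delta_{\mathbf s})|\le E$. It also shows that a $\tau$-accurate policy guarantees $V_0(\mathbf s)$ up to $2E+T\tau$. By Lemma 2 with $\sigma=T$,
$$E\le76\,\Lambda K\sqrt N\sum_{i<T}D^i\le\frac{76}{\sqrt2-1}\,\Lambda KD^T\sqrt N\le E_N .$$
The bound for identical arms follows from the second part of Lemma 2. ∎

## 4. Computing near-optimal policies

Without an adversary, the fluid problem is a linear program, whose dual decomposes over the arms. Section 4.1 shows that this decomposition is no longer exact. Section 4.2 gives an algorithm that avoids it, and Section 4.3 shows that a restriction on the instances is needed.

### 4.1. Failure of the Lagrangian relaxation

Assume rectangular uncertainty. Fix a price $\lambda_t\ge0$ for each stage of the controller, and set $\lambda_t=0$ at the other stages. Each arm then solves its own robust MDP:
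$$h_T=0,\qquad h_t=M_{t,\lambda_t}(c_t+P_th_{t+1}).$$
The resulting lower bound on $V_0(\mathbf s)$ is
$$V^{\mathrm{Lag}}(\mathbf s)=\sup_{\lambda}\Big\{\langle h_0,\delta_{\mathbf s}\rangle-\alpha N\sum_t\|\lambda_t\|_1\Big\}.$$

**Proposition 5.** *There is a robust restless bandit with identical arms, rectangular uncertainty and three stages such that $V^{\mathrm{Lag}}=N/4$ and $V_0\ge N/3$ for every $N$.*

### 4.2. An approximation scheme

The fluid game has $N$ probability vectors as its state. We show that a bounded number of linear statistics determine its value up to $\varepsilon N$.

Fix a perfect square $J$. Define finite subsets of the slope sets by $\hat H_T=\{0\}$ and
$$\hat W_t=\Big\{c_t+P_t\tfrac1J\textstyle\sum_{j\le J}h_j:\ h_1,\dots,h_J\in\hat H_{t+1}\Big\},\qquad \hat H_t=\big\{M_{t,\lambda}w:\ w\in\hat W_t,\ \lambda\in B\cap\tfrac1J\mathbb Z^K\big\}.$$
Their cardinalities are bounded in terms of $T,K,\alpha,J$ only.

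The *sketch* of $x\in\mathcal P(\mathcal S\times\mathcal A)^N$ at stage $t$ is the vector $(\langle w,x\rangle/N)_{w\in\hat W_t}$. It lies in $[0,T]^{\hat W_t}$, which we cover by a grid of closed cubes of side
$$\zeta=2q^T(T+K)/\sqrt J .$$
A *cell* of stage $t$ is the set of all $x$ whose sketch lies in a given cube. Each cell is a polytope.

> **Algorithm 2.** Set $\hat\Phi_T=0$. For $t=T-1,\dots,0$:
> 1. For each nonempty cell $C$ of stage $t$, find a point $x_C\in C$ and store $\hat\Psi_t(C)=\langle c_t,x_C\rangle+\hat\Phi_{t+1}(x_CP_t)$.
> 2. Whenever $\hat\Phi_t(m)$ is needed, evaluate it as the optimum of $\hat\Psi_t(C)$ over the cells $C$ that meet $X_t(m)$.
>
> In step 1 of Algorithm 1, use any $x\in C\cap X_t(\delta_{\mathbf s})$, where $C$ attains $\hat\Phi_t(\delta_{\mathbf s})$.

**Theorem 6.** *Fix $T,q,K,\alpha$ and $\varepsilon>0$. There are constants $J$, $C_1$ and $N_0$, depending only on these parameters, with the following property. For every game with rational data and $N\ge N_0$ arms, Algorithm 2 computes $V_0(\mathbf s)$ to within $\varepsilon N$ and gives each player an $\varepsilon N$-optimal policy. It solves at most $C_1$ linear programs, each of size polynomial in the input.*

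For $N<N_0$, exact backward induction takes time polynomial in $d$. We thus have a polynomial-time additive approximation scheme for all $N$ and $d$. The constant $C_1$ is very large, and we do not claim that the scheme is practical.

### 4.3. Hardness for a general horizon

**Theorem 7.** *When $T$ and $d$ are part of the input, it is NP-hard to approximate $V_0/N$, or $\Phi_0/N$, within an additive error of $1/200$. This holds for identical arms, rectangular uncertainty, $q=2$, $K=1$ and $\alpha=1/2$.*

Hence, unless P = NP, no relaxation computable in polynomial time can play the role that the linear program plays without an adversary.

### 4.4. Proof of results in Section 4

#### 4.4.1. Proof of Proposition 5

Take $\alpha=1/2$ and the following three stages.

- At stage $0$, the controller may protect an arm. This costs $1/2$ and consumes one unit. A protected arm generates no further cost.
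- At stage $1$, for each unprotected arm, the adversary either imposes a cost of $1/4$ or makes the arm issue a request.
- At stage $2$, serving a request consumes one unit, and an unserved request costs $1$.

Suppose that a fraction $y$ of the arms is unprotected. By treating them all alike, the adversary imposes at least $N\max\{y/4,\,y-1/2\}$. Hence
$$V_0/N\ge\min_{0\le y\le1}\big[(1-y)/2+\max\{y/4,\ y-1/2\}\big]=1/3 .$$

With prices $\lambda_0$ and $\lambda_2$, the Lagrangian value per arm is
$$\min\big\{\tfrac12+\lambda_0,\ \max\{\tfrac14,\min\{1,\lambda_2\}\}\big\}-\tfrac12(\lambda_0+\lambda_2).$$
It equals $1/4$ at zero prices, and it is at most $1/4$ when $\lambda_2\le1/4$. When $\lambda_2>1/4$, the outer minimum is at most $\frac12(\frac12+\lambda_0+\lambda_2)$, so the value is again at most $1/4$. ∎

#### 4.4.2. Proof of Theorem 6

*Step 1: approximation of the slopes.* Let $e_t$ be the smallest number with the following property: for every $h\in H_t$ and every $m$, some $\hat h\in\hat H_t$ satisfies $\langle|h-\hat h|,m\rangle\le e_tN$. Define $e'_t$ in the same way for $W_t$, $\hat W_t$ and measures $x$. The approximant may depend on the measure. Clearly $e_T=0$.

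Let $w=c_t+P_t\sum_jp_jh_j\in W_t$, where $h_j\in H_{t+1}$ and $p$ is a probability vector, and let $x$ be given. Approximate each $h_j$ by $\hat h_j\in\hat H_{t+1}$ with respect to $xP_t$. Draw $J$ indices independently from $p$, and average the corresponding $\hat h_j$. All entries lie in $[0,T]$. Each entry of this average therefore differs from that of $\sum_jp_j\hat h_j$ by at most $T/\sqrt J$ in expectation. Some outcome does at least as well as the expectation, so
$$e'_t\le e_{t+1}+T/\sqrt J .$$

Next, let $h=M_{t,\lambda}w$, and let $m$ be given. Approximate $w$ by $\hat w$ with respect to $x_n(s,a)=m_n(s)/q$. Round $\lambda$ down to $\hat\lambda\in\frac1J\mathbb Z^K$. Then
$$|h-M_{t,\hat\lambda}\hat w|_n(s)\le\sum_a|w-\hat w|_n(s,a)+K/J,$$
so $e_t\le qe'_t+K/J$. By induction, both $e_t$ and $e'_t$ are at most $(q+\dots+q^{T-t})(T+K)/\sqrt J\le\zeta$.

*Step 2: $\Psi_t$ is nearly constant on cells.* Let $x$ and $x'$ belong to the same cell, and let $w\in W_t$. Approximate $w$ by $\hat w\in\hat W_t$ with respect to $(x+x')/2$. Then
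$$|\langle w,x-x'\rangle|\le|\langle\hat w,x-x'\rangle|+\langle|w-\hat w|,x+x'\rangle\le3\zeta N.$$
By Lemma 1, $|\Psi_t(x)-\Psi_t(x')|\le3\zeta N$.

*Step 3: accuracy.* Suppose that $|\hat\Phi_{t+1}-\Phi_{t+1}|\le3\zeta N(T-t-1)$ everywhere. By Step 2,
$$|\hat\Psi_t(C)-\Psi_t(x)|\le3\zeta N(T-t)\qquad\text{for all }x\in C.$$
The cells cover $X_t(m)$, so $|\hat\Phi_t-\Phi_t|\le3\zeta N(T-t)$. By backward induction, these bounds hold for all $t$. The point passed to Algorithm 1 is thus $\tau$-accurate with $\tau=6\zeta NT$.

Choose $J$ so that $6\zeta T^2\le\varepsilon/2$. Choose $N_0$ so that $2E_N\le\varepsilon N/2$ for $N\ge N_0$. This can be done independently of $d$, since $\min\{q,2d\}\le q$. Theorem 4 then gives both accuracy claims.

*Step 4: complexity.* The number of cells depends only on the fixed parameters. Finding $x_C$ is one linear feasibility problem in $Ndq$ variables. Evaluating $\hat\Phi_t(m)$ takes one such problem per cell, because the values $\hat\Psi_t(C)$ are stored. For fixed $T$, the tables in $\hat W_t$ have polynomial encoding length, and so do basic solutions $x_C$. ∎

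#### 4.4.3. Proof of Theorem 7

Håstad [13] proved that it is NP-hard to estimate the maximum cut of a graph within any factor smaller than $17/16$. Let $G$ have vertices $1,\dots,v$ and $L\ge1$ edges. Edge weights, if present, are handled by sampling edges in proportion to their weight. We build a game with $T=v+2$ stages.

- At stage $0$, each arm draws an edge uniformly at random.
- At stage $1$, the adversary orients the edge of each arm, with no budget.
- At stage $r+1$, for $r=1,\dots,v$, each arm holds a fresh request with probability $1$ if $r$ is the tail of its edge, $0$ if $r$ is the head, and $1/2$ otherwise. The controller serves at most $N/2$ requests, and each unserved request costs $1$.

The state of an arm consists of its edge, the orientation and the current request, so $d=O(L)$.

In the fluid game, the adversary's move, averaged over the arms, is a fractional orientation of $G$. Let $b_r$ be the out-degree minus the in-degree of vertex $r$ in this orientation. The mass of requests at stage $r+1$ is $N(\frac12+\frac{b_r}{2L})$. The controller's actions do not affect the transitions, so it serves as many requests as it can. The fluid cost per arm is therefore
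$$\frac1{2L}\sum_r(b_r)_+=\frac1{2L}\max_{R\subseteq\{1,\dots,v\}}\sum_{r\in R}b_r .$$
For a given $R$, the last sum is at most the number of edges leaving $R$, with equality when they are all oriented outwards. Hence $\Phi_0/N=\operatorname{maxcut}(G)/(2L)$, and this number is at least $1/4$.

By the bound for identical arms in Theorem 4, we can take $N$ polynomial in the size of $G$ and have $|V_0-\Phi_0|\le N/1000$. An estimate of $V_0/N$ or $\Phi_0/N$ within $1/200$ then gives $\operatorname{maxcut}(G)$ with relative error at most $0.024$. Since $1.024/0.976<17/16$, the theorem follows. ∎

## 5. Infinite horizon case

We now assume that the data and the order of play are periodic in $t$, with period $k$. For a stationary robust MDP, $k$ can be any multiple of $2$. Theorem 4 cannot be used directly, because its constant grows with $T$. We show that, under mixing, the slopes forget distant stages.

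### 5.1. Mixing and the slope sets

For a decision rule $f:\mathcal S\to\mathcal A$, let $P^f_{t,n}$ be the matrix with rows $P_{t,n}(\cdot\mid s,f(s))$.

**(Doeblin condition)** There are $\gamma\in(0,1)$ and laws $\nu_n\in\mathcal P(\mathcal S)$ such that, for all $n$ and all rules $f_0,\dots,f_{k-1}$, every row of $P^{f_0}_{0,n}\cdots P^{f_{k-1}}_{k-1,n}$ is at least $\gamma\nu_n$.

This is a condition on individual arms. It does not require the fluid dynamics to converge under either player's policy.

**Lemma 8.** *Assume the Doeblin condition, and let $T$ be a multiple of $k$. Then $\sigma=2k/\gamma$ is admissible. Moreover, for all $t$ and all integers $i\ge0$,*
$$\Gamma_t\le25\,\Lambda KD^{(i+1)k}\sqrt N+N\sigma(1-\gamma)^i .$$

*Proof.* By (4), an element of $H_t$ has the form $h=M_{t,\lambda}(c_t+P_t\sum_jp_jh^j)$ with $h^j\in H_{t+1}$. Expanding the $h^j$ in turn represents $h$ by a finite tree, with a price at each node and a probability on each branch.

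Fix an arm and drop its index. By (2), there are rules $f$ and $f'$, depending on the node, such that
$$\sum_jp_jP^{f'}_th^j\le h\le1+\sum_jp_jP_t^fh^j.\tag{10}$$
Let $t<T$ be a multiple of $k$. Follow $k$ random branches from $h$, and call $h^*$ the element reached. Iterating (10) gives
$$\mathbb E[\Pi'h^*]\le h\le k+\mathbb E[\Pi h^*],$$
where $\Pi$ and $\Pi'$ are path-dependent products of the kind appearing in the Doeblin condition. For any such product,
$$\gamma\,\nu\cdot h^*+(1-\gamma)\min h^*\le\Pi h^*\le\gamma\,\nu\cdot h^*+(1-\gamma)\max h^* .$$
It follows that $\operatorname{osc}h\le k+(1-\gamma)\,\mathbb E\operatorname{osc}h^*$. By induction, $\operatorname{osc}h\le k/\gamma$ at all multiples of $k$. Each further stage adds at most $1$, so $2k/\gamma$ is admissible.

Now fix $t$ and $i$, and let $T'=(\lfloor t/k\rfloor+1+i)k$. If $T'\ge T$, the claim follows from Lemma 2. Otherwise, take an element of $W_t$ or $H_{t+1}$. In its tree, replace all nodes of stage $T'$ by $0$, keeping the earlier prices and probabilities. The result belongs to the corresponding slope set of the game with horizon $T'$.

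Let $\Delta$ be the difference between the original and the truncated table at a node. By (3), the differences satisfy (10) without the term $1$. So the largest oscillation of $\Delta$ does not increase when we go back one stage. By the argument above, it is multiplied by at most $1-\gamma$ over each full period.

At stage $T'$ this oscillation is at most $\sigma$, and there are $i$ full periods between $t+1$ and $T'$. At the root, each arm therefore has $\operatorname{osc}\Delta_n\le\sigma(1-\gamma)^i$. Hence $|\langle\Delta,\delta_{\mathbf Z}-\mu\rangle|\le N\sigma(1-\gamma)^i$. We conclude by applying Lemma 2 to the truncated sets, with $T'-t\le(i+1)k$. ∎

### 5.2. Asymptotic optimality for the average cost

Write $\Phi^{(T)}$ for the initial fluid value of the game with horizon $T$. The *block policy* of a player repeats its $0$-accurate fluid policy for the horizon $T=kN$. Let $\bar c_L$ be the expected total cost of the first $L$ stages, divided by $L$. Put
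$$\kappa=\frac{\ln\frac1{1-\gamma}}{2\ln\frac{D^k}{1-\gamma}}\in\big(0,\tfrac12\big).$$

**Theorem 9.** *Assume the Doeblin condition. Along multiples of $k$, the limit $g=\lim_T\Phi^{(T)}(m)/T$ exists and does not depend on $m$. There is a constant $C_2$, depending only on $k,\gamma,K,\alpha,D$, such that from every initial state:*

1. *the controller's block policy ensures $\limsup_L\bar c_L\le g+C_2N^{1-\kappa}$ against every adversary;*
2. *the adversary's block policy ensures $\liminf_L\bar c_L\ge g-C_2N^{1-\kappa}$ against every controller.*

*For identical arms, $N^{1-\kappa}$ can be replaced by $\sqrt{dqN}$.*

*Proof.* Take $\sigma=2k/\gamma$. The recursion (1) is monotone in its terminal value and commutes with adding constants. For multiples $T$ and $T'$ of $k$, this gives
$$\Phi^{(T)}+\min\Phi^{(T')}\le\Phi^{(T+T')}\le\Phi^{(T)}+\max\Phi^{(T')}.$$
So $\max\Phi^{(T)}$ is subadditive in $T$, and $\min\Phi^{(T)}$ is superadditive. By Lemmas 1 and 8, they differ by at most $N\sigma$. By Fekete's lemma, they have a common growth rate $g$, and $Tg$ lies between them. Hence
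$$|\Phi^{(T)}(m)-Tg|\le N\sigma\qquad\text{for all }m.\tag{11}$$

Apply Lemma 8 with $i=\big\lceil\ln\sqrt N\big/\ln\frac{D^k}{1-\gamma}\big\rceil$. Then $(1-\gamma)^i\le N^{-\kappa}$ and $D^{(i+1)k}\le D^{2k}N^{1/2-\kappa}$. Therefore
$$\sigma\sqrt{KN}/\alpha+3\Gamma_t\le CN^{1-\kappa},$$
where $C$ depends only on $k,\gamma,K,\alpha,D$.

By Lemma 3 and (11), the expected cost of each block under the controller's policy, given the past, is at most $Tg+N\sigma+TCN^{1-\kappa}$. Dividing by $T=kN$ proves the first claim, since a final incomplete block has bounded cost. The second claim is symmetric. For identical arms, use the second part of Lemma 2 in place of Lemma 8. ∎

**Remark (computation).** By (11), blocks of length $T\ge\sigma/\varepsilon$ lose at most $\varepsilon N$ per stage through their finite length. This horizon depends on neither $N$ nor $d$. For large $N$, Theorem 6 therefore yields average-cost policies with loss $O(\varepsilon N)$, using a bounded number of linear programs per stage. The use of a finite planning horizon under mixing is familiar from model predictive control of restless bandits [11].

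## 6. Conclusion and future direction

An adversary destroys the tightness of the Lagrangian relaxation and makes the many-arm limit NP-hard to compute. The fluid approximation nevertheless keeps its square-root accuracy for arbitrary heterogeneous arms, and it can be computed in polynomial time for a fixed horizon.

Three questions remain. We do not know whether the constant of Theorem 4 must be exponential in $T$ for heterogeneous arms. We do not know whether the exponent $\kappa$ of Theorem 9 can be raised to $1/2$. Finally, our proofs use alternating moves, and games with simultaneous moves are not covered.
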